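\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\PN}{{\mathbb P}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\sE}{{\mathcal E}}
\newcommand{\sF}{{\mathcal F}}
\newcommand{\sG}{{\mathcal G}}
\newcommand{\sI}{{\mathcal I}}
\newcommand{\sN}{{\mathcal N}}
\newcommand{\sK}{{\mathcal K}}
\newcommand{\ep}{\epsilon}
\newcommand{\hf}{\tfrac12}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\step}[2]{\smallskip\noindent{\bf Step #1.} {\em #2}}
\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{main}{Theorem}
\theoremstyle{definition}
\newtheorem{abs}[theorem]{}
\numberwithin{equation}{theorem}

\begin{document}
\title{Almost Fano threefolds with divisorial anticanonical morphism}
\author{Claude}
\date{Autonomous unpublished manuscript}
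\maketitle

\section*{Introduction}

A smooth complex projective threefold $X$ is {\em almost Fano} if $-K_X$ is big and nef without being ample. When $\rho(X)=2$, it has two contractions: a Mori contraction $\phi\colon X\to Y$ and the morphism $\psi\colon X\to X'$ to the anticanonical model. Jahnke, Peternell and Radloff \cite{JPR} studied the case where $\psi$ contracts a divisor $D$, and arrived at four tables with 59 rows. Later work on Sarkisov links uses these tables, for instance \cite{BL} and \cite{ACM}, and Fukuoka \cite{Fk} constructed the two cases whose existence had been left open. We know of no second proof of the classification.

This paper gives a shorter proof. It shows that {\em the tables of \cite{JPR} are incomplete}: all their cases occur, but so do sixteen others. For example, the double cover of the del Pezzo threefold of degree one, branched along two general members of $|{-}\hf K|$, is the anticanonical model of a missing case. Its anticanonical system has a base point, contrary to \cite[1.5]{JPR}. We therefore prove the classification in corrected form.

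\begin{main}
Let $X$ be a smooth almost Fano threefold with $\rho(X)=2$ whose anticanonical morphism is divisorial. Then $X$ belongs to one of the cases in Tables A.1--A.4, and every case occurs.
\end{main}

The lists are established in \ref{dP}, \ref{cb}, \ref{curve} and \ref{point}. The descriptions of $X$, of $X'$ and of the vector bundles involved are in \ref{models}, \ref{dPstr}, \ref{cbstr} and \ref{curvestr}. Existence is proved in Section~\ref{constr}, except for one of the two cases left open in \cite{JPR}, where we quote \cite{Fk}. A case is a set of numerical invariants; we do not claim that it is a single deformation family.

Three statements replace the separate geometric arguments that \cite{JPR} uses for each kind of Mori contraction. Lemma~\ref{num} is one Riemann--Roch computation. Proposition~\ref{models} deals with base points, hyperelliptic scrolls and trigonal models together, because each puts the anticanonical image on a quadric of rank at most four. Lemma~\ref{tau} computes the conormal bundle of the curve $\psi(D)$ in two ways. The rest is a short enumeration by hand, after which only two candidates have to be excluded geometrically. We do not use the classification of Fano bundles or uniform bundles, that of singular Fano threefolds with base points or with hyperelliptic or trigonal models, or the theory of lines and conics on Fano threefolds.

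Several ideas come from \cite{JPR}: the parameters $\beta,\ep$, the computation of the genus of $\psi(D)$ by Riemann--Roch, special cases of \eqref{sym} (see 2.4 and 4.8 there), and the comparison with an ambient space (proof of 4.9). That comparison assumes that one equation of $X'$ is singular along the whole curve; Lemma~\ref{tau} does not. The constructions \ref{Csurf}, \ref{Cdouble} and \ref{Crest}, most of \ref{Cbundle}, and the hypersurfaces in $\PN_4$ of \ref{Cquot} are adapted from \cite{JPR} as well. Excluding special models by forbidding decompositions of $-K$ is Mukai's idea \cite{Muk}. The double scrolls in \ref{Cext} are the K3 carpets of \cite{BE} and \cite{GP}, with the equations of \cite{ES}. Their extendability is studied in \cite{BM}, and ribbons appear as sections of the spinor tenfold in \cite{Sw}. Some of the sixteen threefolds may be known in other contexts; compare the very singular anticanonical divisor along a rational quartic in \cite{CS}. References to \cite{JPR} follow the arXiv version.

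\setcounter{tocdepth}{1}
\tableofcontents

\section{Preliminaries}

\begin{abs}{\bf Notation.}
Let $X$ be as in the Theorem. Put $A=-K_X$. Let $H$ denote the ample generator of $\Pic Y$ and also its pullback, and set
\[a=A^3,\qquad p=A^2H,\qquad q=AH^2,\qquad h=H^3.\]
Then $a$ is even and $h^0(A)=a/2+3$. The {\em degree} of a divisor $M$ is $A^2M$. The nef cone is spanned by $A$ and $H$. Neither contraction is small, so a divisor that moves without fixed components is nef. Write
\[D=\beta A-\ep H,\qquad B=\psi(D),\qquad b=-\hf AD^2,\]
with rational $\beta,\ep>0$. If $B$ is a point, then $b=0$, and since $A|_D$ is trivial,
\begin{equation}\label{pt}h^0(A-D)\ge a/2+2.\end{equation}
The tautological class of a projective bundle is $\zeta$. We write $Q_3$ for the smooth quadric threefold and $V_{r,h}$ for a Fano threefold of Picard number one, index $r$ and degree $H^3=h$.
\end{abs}

\begin{abs}\label{known}{\bf Known results.}
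Besides vanishing theorems and the classical theory of canonical curves and varieties of minimal degree, the classification uses the following.
\begin{enumerate}
\item \cite{Mo} The map $\phi$ is a del Pezzo fibration over $\PN_1$ of degree $\ne7$, a conic bundle over $\PN_2$, the blowup of a smooth curve in a smooth threefold, or one of the contractions in \ref{ptsetup}. The index $\mu$ of $\bZ A+\bZ H$ in $\Pic X$ is $3$ for $\PN_2$-bundles. It is $2$ for quadric bundles, $\PN_1$-bundles and blowups of smooth points, and $1$ otherwise. If $\mu=2$, exactly one of $A$ and $A+H$ is divisible by $2$.
\item \cite{IP} A smooth $V_{r,h}$ is $\PN_3$ or $Q_3$, or has $r=2$ and $h\le5$, or has $r=1$ and $h\in\{2,4,\dots,18,22\}$.
\item \cite{W92,W97,Pa,Mi} If $B$ is a curve, it is smooth, $X'$ has hypersurface double points along $B$, and $X=Bl_B(X')$. Thus $D\subset\PN(\sI_B/\sI_B^2)$ is a conic bundle whose fibres $l$ satisfy $D\cdot l=-2$.
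\item \cite{R,Me,SD} A general member of $|{-}K_{X'}|$ is a K3 surface with at most Du Val singularities. A big and nef complete linear system with base points on a K3 surface maps it onto a rational normal curve.
\item \cite{Fu,Shi} If $A=2L$, then $(X',L)$ is a del Pezzo threefold of degree $a/8$. In degrees $1,2,3,4$ it is, respectively, a sextic in the smooth locus of $\PN(1^3,2,3)$, a quartic double solid, a cubic, and an intersection of two quadrics.
\end{enumerate}
If $B$ is a curve, (3) gives $b=-K_{X'}\cdot B$ and $\ep=2/(H\cdot l)$. Hence $\ep\in\{1,2\}$ if $\mu=1$, and $\ep\in\{\hf,1,2\}$ if $\mu=2$.
\end{abs}

Let $\delta(s)$ be the polynomial $-\chi(-sH)$, and put $\delta=\delta(1)$. We have $\delta(s)=s-1$ for $Y=\PN_1$ and $\delta(s)=-\hf(s-1)(s-2)$ for $Y=\PN_2$. For a Gorenstein $Y=V_{r,h}$ and integers $s>0$ we have $\delta(s)=h^0((s-r)H)$; if $r=1$, duality gives $\delta(\hf)=0$.

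\begin{lemma}\label{num}
We have
\begin{equation}\label{basic}
\beta a=\ep p,\qquad 2b=\beta^2a-\ep^2q,\qquad D^3=\beta^3a-6\beta b-\ep^3h.
\end{equation}
If $B$ is a curve, its genus is
\begin{equation}\label{genus}
g_B=\delta(\ep)+(\beta-1)\bigl(\tfrac1{12}a\beta(4\beta+1)-\hf\ep^2q-2\bigr),
\end{equation}
and if moreover $\ep=2$, then
\begin{equation}\label{sym}
(\beta-1)\bigl(q+4-\tfrac16a\beta(\beta+1)\bigr)=4\delta.
\end{equation}
\end{lemma}

\begin{proof}
The first line follows from $A^2D=0$. Riemann--Roch and $A\cdot c_2=24$ give $\chi(M)-\chi(M-A)=\hf AM^2+2$, and duality gives $\chi(sH-A)=\delta(s)$. Summing, we obtain the polynomial identity
\begin{equation}\label{RR}
\chi(sH-tA)=\delta(s)-(t-1)\bigl(\hf s^2q+2-\hf stp+\tfrac1{12}t(2t-1)a\bigr).
\end{equation}
Since $\chi(-D)=1-\chi(\sO_D)=g_B$, the value at $(s,t)=(\ep,\beta)$ is \eqref{genus}. If $\ep=2$, then $H\cdot l=1$, so $D$ is a $\PN_1$-bundle and $\chi(\sO_D(-H))=0$. Hence $\chi(H-\beta A)=\chi(-H-D)=-\delta$, which is \eqref{sym}.
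\end{proof}

\begin{proposition}\label{models}
{\rm (1)} Suppose $|A|$ is base point free. If $a=2$, then $X'$ is a sextic double solid. If $a=4$, it is a quartic, or a double cover of a quadric branched along a quartic section. If $a\ge6$, then $-K_{X'}$ is very ample, unless $X'$ is a double cover of the Veronese cone or $X$ has a nef divisor of degree $2$. In the very ample case $X'$ is a complete intersection of type $(2,3)$ if $a=6$. It is one of type $(2,2,2)$ if $a=8$ and no nef divisor has degree $3$.

{\rm (2)} Suppose $\mu\le2$, $A$ is primitive in $\Pic X$, and $\ep<2\beta$. Then $|A|$ is base point free, its image lies on no quadric of rank $\le4$, and the exceptions in {\rm (1)} do not occur. Moreover $-K_{X'}$ is not a sum of two moving Weil divisors.
\end{proposition}

The last property is the hypothesis under which Mukai \cite{Muk} describes $X'$ for $a\ge10$. We shall not need his description.

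\begin{proof}
(1) Two general members of $|A|$ meet in a smooth curve $\Gamma$ of genus $a/2+1$. As $H^1(kA)=H^2(kA)=0$ for all $k$, the canonical ring of $\Gamma$ is the quotient of the anticanonical ring by a regular sequence. So the two rings have generators, relations and syzygies in the same degrees, apart from two generators of degree one. This proves the claims unless $\Gamma$ is hyperelliptic with $a\ge6$, or trigonal with $a=8$. In the first case $X'$ is a double cover of a threefold of minimal degree. This is the Veronese cone or a scroll, and the planes of a scroll give a pencil of degree $2$ on $X$. In the second case the quadrics through $X'$ define a cubic scroll, whose $3$-spaces give a pencil of degree $3$.

(2) In a nef divisor $xA+yH\ne0$ the coefficients are both integers or both halves of odd integers. Its degree is therefore at least $\min(a,p)>a/2$. This excludes the special nef divisors in (1). It also shows that no member of $|A|$, or of $|{-}K_{X'}|$, contains a sum of two moving divisors.

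A quadric of rank $3$ or $4$ containing the image gives a relation $x_0x_1=x_2x_3$ among sections of $A$. The zero divisors of the functions $x_0/x_2$ and $x_0/x_3$ move, and their sum is contained in $\{x_0=0\}$. So there is no such quadric, and in particular the image is not the Veronese cone. Finally, if $|A|$ had base points, a general hyperplane section of the image would be a rational normal curve, by \ref{known}(4). The image would be a surface of minimal degree $a/2+1\ge2$, and such a surface lies on a quadric of rank $\le4$.
\end{proof}

\begin{lemma}\label{tau}
Let $B$ be a curve and put $\tau=D^3+6b+4(g_B-1)$. Under the hypotheses of \ref{models}{\rm (2)}:
\begin{enumerate}
\item if $a=2$, then $\tau=-2b$ and $3A-D$ is effective;
\item if $a=4$, then $\tau=0$;
\item if $a=6$, then either $\tau=b$, or $\tau=b-1$ and the quadric containing $X'$ is a cone with vertex on $B$.
\end{enumerate}
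If instead $a=8$ and $A$ is divisible by $2$, then $\tau=b$.
\end{lemma}

\begin{proof}
Let $\sN=\sI_B/\sI_B^2$, a bundle of rank three. By Riemann--Roch on $B$ and on $D$, the equality $\chi(\sN)=\chi(\sO_D(-D))$ reads
\[\deg\sN+3(1-g_B)=1-g_B+D^3+b.\]
So $\tau=\deg\sN+5b+2g_B-2$. If $X'$ is a hypersurface in a fourfold $V$ that is smooth along $B$, then $\sN=N^*_{B/V}$ and $\tau=5b+K_V\cdot B$. In the four cases take for $V$ the space $\PN(1^4,3)$, a quadric in $\PN(1^5,2)$, a quadric in $\PN_5$, and $\PN(1^3,2,3)$. Then $-K_V\cdot B$ is $7b$, $5b$, $4b$ and $4b$.

By \ref{models}(2), $V$ can be singular on $B$ only if it is a quadric of rank five in $\PN_5$ with vertex on $B$. The differential of its equation then has one simple zero on $B$. So the kernel of $N^*_{B/\PN_5}\to\sN$ has degree $-2b+1$ instead of $-2b$, and $\tau=b-1$. Lastly, if $a=2$ and $X'=\{z^2=f_6\}$, then $z$ vanishes on $B$, so $3A-D$ is effective.
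\end{proof}

For $\ep=1$ we record
\begin{equation}\label{small}
\begin{aligned}
\beta=2:&\quad g_B=\delta+\hf(3a-q)-2,& \tau&=2a+q-h+4\delta-12;\\
\beta=3:&\quad g_B=\delta+\tfrac{13}2a-q-4,& \tau&=-a+2q-h+4\delta-20.
\end{aligned}
\end{equation}

\begin{abs}\label{seq}
If $\ep$ is an integer, the sequence
\[0\to\sO_X(\ep H)\to\sO_X(\beta A)\to\sO_D(\beta A)\to0\]
stays exact on global sections and under $\phi_*$, by Kawamata--Viehweg vanishing. Its last term is pulled back from $B$. So $\beta A$ is spanned whenever $\ep H$ and the corresponding bundle on $B$ are.
\end{abs}

\section{Del Pezzo fibrations}

\begin{abs}{\bf Setup.}
Here $Y=\PN_1$, $q=h=\delta=0$, and $p$ is the degree of a fibre. By \eqref{basic} we have $b>0$, so $B$ is a curve.
\end{abs}

\begin{theorem}\label{dP}
The invariants of $X$ occur in Table A.1.
\end{theorem}

\begin{proof}
A $\PN_2$-bundle has $a=54$, so $\beta=\ep/6\in\frac13\bZ$ and $\ep=2$. Assume now $p\le8$.

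If $\ep=2$, then \eqref{sym} says that $\beta=1$ or $p(\beta+1)=12$. As $a=2p/\beta$ is an integer, the solutions with $\beta\ne1$ are $(\beta,p)=(2,4),(3,3),(\hf,8)$.

If $\ep=1$ and $p\le6$, then $\beta a=p$. So $\beta=1$, or $a=2$ and $\beta=2,3$. For $\beta=3$ we find $\tau=-22$ and $b=9$, contrary to \ref{tau}.

Let $\ep\le1$ and $p=8$. Writing $A=2L+kH$ shows that $8$ divides $a$. Then $\beta a=8\ep$ leaves $(\beta,\ep,a)=(\hf,1,16),(1,1,8),(\hf,\hf,8)$. In the second case $A$ is divisible by $2$, as the table asserts. Otherwise $G=\hf(A-H)$ is a line bundle, with $\chi(G)=1$ by \eqref{RR} and $H^2(G)=0$ by the Leray spectral sequence. So $G$ is effective, although $2G\sim D$ and $D$ is prime and rigid.
\end{proof}

\begin{theorem}\label{dPstr}
{\rm (1)} In no.~1, $X=\PN(\sO(2)\oplus\sO^2)$. In no.~14, $X\in|2\zeta|$ on $\PN(\sO(2)\oplus\sO^3)$. In no.~15, $X\in|2\zeta+2H|$ on $\PN(\sO(1)\oplus\sO^2\oplus\sO(-1))$.

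{\rm (2)} If $(\beta,\ep)=(1,2)$, then $\phi_*A=\sO(2)\oplus\sO^p$. The map to $\PN(\phi_*A)$ is a double cover for $p=2$ and an embedding for $p\ge3$. For $p=3$ and $4$, $X'$ is a complete intersection of type $(2,3)$ and $(2,2,2)$, respectively.

{\rm (3)} In no.~3, $X'$ is the double cover of $\PN_3$ branched along two cubics. In no.~2, it is the double cover of $Q_3$ branched along two quadric sections, or a quartic $f_0f_2=f_1^2$, where the quadrics $f_i$ cut out $B$.
\end{theorem}

\begin{proof}
For $k\ge1$ every section of $\beta A-kH$ vanishes on $D$, so $h^0(\beta A-kH)=h^0((\ep-k)H)$. Together with $H^1(\beta A)=0$ and \ref{seq}, this gives
\[\phi_*(\beta A)=\sO(\ep)\oplus\sO^v\oplus\sO(-1)^w,\qquad v=h^0(\sO_D(\beta A)),\]
and the rank determines $w$. Adjunction now proves (1).

In (2) we have $D\simeq B\times\PN_1$, so each fibre has the elliptic curve $B$ of degree $p$ as an anticanonical divisor. Hence its anticanonical map is a double cover for $p=2$ and an embedding for $p\ge3$. For $p\ge3$ the system $|A|$ is free by \ref{seq} and birational because $|\zeta|$ is an embedding off $\PN(\sO^p)$. Nonzero nef divisors have degree at least $p$, so \ref{models}(1) applies.

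In (3), the space $H^0(\beta A-D)=H^0(2H)$ is spanned by three forms satisfying a nondegenerate quadratic relation. This relation is the equation of $X'$. (On a quartic it is not a polynomial identity, since then $A-H$ would be effective.) If $X'$ is a double cover $z^2=f$, one of the forms is $z$, and $f$ is a quadratic form in the other two.
\end{proof}

\section{Conic bundles}

\begin{abs}{\bf Setup.}
Here $Y=\PN_2$, $q=2$, $h=\delta=0$, and $p=12-d$, where $d$ is the degree of the discriminant. We have $d\ne1,2$. Otherwise the discriminant has a smooth rational component meeting the rest in at most one point. The double cover parametrising the lines over this component splits, contrary to $\rho(X)=2$. So either $p\le9$ and $\mu=1$, or $p=12$ and $X$ is a $\PN_1$-bundle.
\end{abs}

\begin{theorem}\label{cb}
The invariants of $X$ occur in Table A.2.
\end{theorem}

\begin{proof}
Suppose $B$ is a point. Then $\ep=\beta p/2$ by \eqref{basic}, and $\beta\le1$ by \eqref{pt}. If $\beta=\hf$, then $p=12$ and $\ep=3$. If $\beta=1$, then \eqref{pt} reads $\hf(\ep+1)(\ep+2)\ge\ep^2+2$, so $\ep=1,2$. From now on $B$ is a curve.

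If $\ep=2$, then \eqref{sym} says that $\beta=1$ or $p(\beta+1)=18$. For $\beta=1$ we have $b=p-4\in\{1,\dots,5,8\}$. Otherwise $(\beta,p)=(2,6)$ or $(\hf,12)$, as $a=2p/\beta$ is an integer.

If $\ep=1$ and $p\le9$, then $\beta a\le9$. For $\beta=1$ we get $a=4,6,8$. Since $\beta\le3$ when $a=2$, the other candidates are $(\beta,a)=(2,2),(2,4),(3,2)$. The last two have $(\tau,b)=(-2,7)$ and $(-18,8)$, contrary to \ref{tau}.

Let $\ep\le1$ and $X=\PN(\sF)$. Then $\beta a=12\ep$ and $a=54+2(c_1^2-4c_2)$. If $c_1$ is odd, then $A$ is divisible by $2$, so $\ep=1$ and $(\beta,a)=(\hf,24)$ or $(\frac32,8)$. If $c_1$ is even, then $a\equiv6\pmod8$ and $\beta-\ep\in\bZ$, so $(\beta,\ep,a)=(2,1,6)$. The last two candidates have $(\tau,b)=(7,8)$ and $(2,11)$, contrary to \ref{tau}.
\end{proof}

\begin{theorem}\label{cbstr}
{\rm (1)} If $d=0$, then $X=\PN(\sF)$ with $\sF=\phi_*(\hf A)$, and there is an extension
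\[0\to\sO(k)\to\sF\to\sI_Z(3-k)\to0.\]
In nos.~1, 2, 3, 4 the pair $(k,\operatorname{length}Z)$ is $(3,0),(2,1),(1,4),(0,6)$.

{\rm (2)} If $d>0$, then $X\in|2\zeta+(d-6)H|$ on $\PN(\sE)$, where $\sE=\phi_*A$ has $c_1=9-d$ and $2c_2=c_1^2+3c_1-a$. If $-K_{X'}$ is very ample, $\sE$ is spanned. If in addition $\beta=1$, then $\sE=\sO(\ep)\oplus\sO^2$ for $b=1$, and for $b=2$ there is a sequence
\[0\to\sO(\ep-3)\to\sO(\ep)\oplus\sO^3\to\sE\to0.\]

{\rm (3)} If $d>0$ and $-K_{X'}$ is not very ample, then $X$ is a double cover of a $\PN_1$-bundle $\PN(\sF)$, and $\sE=\sF\oplus\sO(c_1(\sF)-3)$. Here $\PN(\sF)$ is the blowup of $\PN_3$ in a point (no.~9), of $Q_3$ in a line (no.~10), of $\PN_3$ in a twisted cubic (no.~11), or of the Veronese cone in its vertex (no.~12).
\end{theorem}

For $\ep=b=2$, the sequence in (2) gives $\sE=\sO(2)\oplus T_{\PN_2}(-1)$ if its three linear forms are independent. Otherwise $\sE$ is the sum of $\sO$ and an extension of $\sI_y(1)$ by $\sO(2)$, for a point $y$.

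\begin{proof}
(1) We have $c_1(\sF)=3$ and $c_2(\sF)=9-a/8$. In nos.~1--3 use the section of $\sF(-\ep)$ given by the prime divisor $D$. In no.~4, $\sF$ is spanned because $X'$ is a cubic; use a general section.

(2) The class of $X$ and the Chern classes follow from adjunction, the degree of the discriminant and $a=\zeta^3\cdot X$. Let $-K_{X'}$ be very ample. If $\sE$ is not spanned at $y$, the conic over $y$ is mapped with degree two onto a line. This line is $B$, since $\psi$ is an isomorphism off $D$. So $\sE$ is generically spanned, and spanned if $b\ne1$. For $\beta=1$ all its sections come from a map $\sO(\ep)\oplus\sO^{b+1}\to\sE$, by \ref{seq}. Comparing first Chern classes, this map is an isomorphism for $b=1$ and has kernel $\sO(\ep-3)$ for $b=2$.

(3) By \ref{models} and \ref{seq}, either $b=0$, or $a\le4$ and $X'$ is a double cover of $W=\PN_3$ or $Q_3$. If $b=0$, then $D$ is a finite double cover of $\PN_2$, and \ref{seq} gives $\sE=\sO(\ep)\oplus\sO\oplus\sO(\ep-3)$. The sections of $A$ come from $\sF=\sO(\ep)\oplus\sO$ and define the double cover. If $b>0$, then $B$ lies in the branch divisor and is a twisted cubic in $\PN_3$ or a line in $Q_3$. So $X$ is a double cover of $Bl_B(W)$. The latter is classically a $\PN_1$-bundle over $\PN_2$, by the forms of degree $\beta$ through $B$. The Hurwitz formula gives the remaining summand of $\sE$.
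\end{proof}

\section{Blowdown to a curve}

\begin{abs}{\bf Setup.}
Here $X$ is the blowup of a smooth $Y=V_{r,h}$ along a smooth curve $C$, with exceptional divisor $E=rH-A$. We have $\mu=1$ and $q=rh$. Moreover $\delta=1$ for $r=1$ and $\delta=0$ otherwise. Computing $AHE$ and $AE^2$ gives
\begin{equation}\label{C}
d_C:=H\cdot C=rq-p,\qquad 2g_C-2=r^2q-2rp+a.
\end{equation}
Finally $D=\alpha H-\beta E$ with $\alpha=\beta r-\ep>0$.
\end{abs}

\begin{theorem}\label{curve}
The invariants of $X$ occur in Table A.3.
\end{theorem}

\begin{proof}
\step{1}{If $B$ is a point, then $\beta=1$.}
We have $A-D=(r-\alpha)H+(\beta-1)E$. So \eqref{pt} gives $\alpha<r$ and, with Riemann--Roch on $Y$,
\[a/2+2\le h^0((r-\alpha)H)=\hf q(r-\alpha)^2+2.\]
But $a=q(r-\alpha/\beta)^2$ by \eqref{basic}. Hence $\beta=1$, which is no.~25. From now on $B$ is a curve.

\step{2}{The case $\beta=1$.}
Here $\ep<r$ and $a=\ep^2q+2b$. For $\ep=1$ and $r=2,3,4$, \eqref{C} gives $g_C=1+h-3b$, $13-5b$, $19-7b$. For $\ep=2$ and $r=3,4$ it gives $g_C=4-2b$, $9-3b$. The table lists all solutions with $g_C\ge0$.

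In the remaining steps $\beta\ge2$, so \ref{tau} applies. If $a=2$, pushing $3A-D$ down to $Y$ yields
\begin{equation}\label{bound}\beta\le3+\ep/r.\end{equation}

\step{3}{The case $\ep=1$.}
The inequality $g_C\ge0$ reads $(2r\beta-1)a\le r^2q+2$. For $\beta=2$ we combine it with $g_B\ge0$:
\[\frac{q+4-2\delta}{3}\le a\le\frac{r^2q+2}{4r-1}.\]
If $r=1$, this means $h=3a-2$. Then $d_C=a-2$, so $a=4,6,8$. If $r\ge2$, the solutions $(r,h,a)$ are $(2,4,4)$, $(3,2,4)$, $(2,5,6)$, $(4,1,4)$. The last two have $(\tau,b)=(5,7)$ and $(-1,6)$, contrary to \ref{tau}.

For $\beta\ge3$ the inequality forces $a=2$ or $(r,\beta,a)=(1,3,4)$. In the latter case $\tau=0$ means $h=20$, which does not occur. So $a=2$. If $\beta=3$, the equation $\tau=-2b$ reads $(r-1)h=4-4\delta$. Thus $(r,h)=(2,4)$ or $(3,2)$, or else $r=1$. In the last case $g_C=h/2-4$ and $g_B=10-h$ give $h=8,10$. If $\beta>3$, then $\beta=4$ and $r=1$ by \eqref{bound}. Now $\tau=2h-48$ and $2b=32-h$, so $h=16$.

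\step{4}{The case $\ep=2$, $r=1$.}
By \eqref{sym},
\[h+4=\tfrac16a\beta(\beta+1)+\frac4{\beta-1}.\]
So $12/(\beta-1)$ is an even integer and $\beta=2,3,4,7$. Accordingly $h=a$, $2a-2$, $\frac13(10a-8)$, $\frac13(28a-10)$. The conditions $h\le22$ and $d_C=h-\beta a/2>0$ leave only $\beta=3$ and $a=6,8,10,12$.

\step{5}{The case $\ep=2$, $r\ge2$.}
Now $a\beta(\beta+1)=6(q+4)$ with $q\le10$. This has no solution with $\beta=4$. For $\beta\ge5$ it gives $a=2$, contrary to \eqref{bound}. If $\beta=2$, then $2g_C-2=(r-1)^2q-4(2r-1)$, so $Y=V_{2,5}$, $Q_3$ or $\PN_3$. If $\beta=3$, then $q=2a-4$, and $g_C\ge0$ leaves $(Y,a)=(\PN_3,4)$ and $(V_{2,4},6)$.

We exclude the last candidate. It has $d_C=7$, $b=11$ and $\tau=10$. So the quadric containing $X'$ has a vertex $v\in B$. Choose coordinates in which $t$ is the only one not vanishing at $v$. The quadric does not involve $t$. The cubic is $K=t^2k_1+tk_2+k_3$, with $k_1\ne0$ because $v$ is a hypersurface singularity. On $B\setminus\{v\}$ the differential of $K$ is a multiple of that of the quadric, so $P=\partial K/\partial t$ vanishes on $B$. Thus $P$ defines a member of $|2A-D|=|E|$, which is $E$. In the chart $t=1$ we have $P=-k_2-2k_3$ on $X'$. As $B$ is smooth,
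\[P\in\sI_B\cap\mathfrak m_v^2=\mathfrak m_v\sI_B.\]
Hence $E$ contains the fibre $l$ of $D$ over $v$. But $H\cdot l=1$, so $d_C=1$, a contradiction.
\end{proof}

\begin{theorem}\label{curvestr}
If $\beta=1$, then $\sI_C(r)$ is a quotient of $\sO_Y(\ep)\oplus\sO_Y^{b+1}$, and $X$ embeds in the projectivisation of this bundle. In no.~25, $C$ is the complete intersection of $\phi(D)$ and a member of $|{-}K_Y|$. In no.~22, $X$ is the intersection of two members of $|\zeta+H|$. In no.~19, $X'$ is a quartic.
\end{theorem}

\begin{proof}
If $\beta=1$, then $B$ is rational or a point. So \ref{seq} gives a surjection $\sO_X(\ep H)\oplus\sO_X^{b+1}\to\sO_X(A)$. Restricting to the fibres of $E$ and applying Nakayama's lemma, we see that its direct image is surjective. This proves the first two claims. In no.~22, a quadric and a quartic link $C$ to a line, so the kernel is $\sO(-1)^2$. In no.~19, a double cover $z^2=f$ would make $2A-D=E-2H$ effective.
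\end{proof}

\section{Blowdown to a point}

\begin{abs}\label{ptsetup}{\bf Setup.}
Here $\phi$ contracts a divisor $E$ to a point. By \cite{Mo}, $(E,-E|_E)$ is $(\PN_2,\sO(2))$, $(Q,\sO(1))$ with $Q$ a quadric surface, or $(\PN_2,\sO(1))$. As $\beta>0$, $D$ meets $E$ in a curve. The divisor $A$ is positive on this curve, so $B$ is a curve.
\end{abs}

\begin{lemma}\label{ribbon}
Let $S$ be a projective Gorenstein surface with $\omega_S\simeq\sO_S$, supported with multiplicity two on a smooth irreducible surface $\Sigma$. Then the ideal $\sI$ of $\Sigma$ in $S$ satisfies $\sI^2=0$ and $\sI\simeq\omega_\Sigma$.
\end{lemma}

\begin{proof}
Since $S$ has no embedded points, $\sI^2=0$, and $\sI$ is its own annihilator. Hence $\sI=\mathcal Hom(\sO_\Sigma,\omega_S)=\omega_\Sigma$.
\end{proof}

\begin{theorem}\label{point}
The invariants of $X$ occur in Table A.4.
\end{theorem}

\begin{proof}
\step{1}{The case $(\PN_2,\sO(2))$.}
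Write $E=rH-2A$. From $A^2E=1$ and \eqref{basic} we get $(\beta r-2\ep)a=\ep$. So $a=\ep=2$ and $\beta r=5$. As $r^3h=(2A+E)^3=20$, we have $r=1$ and $\beta=5$. Then $E\cdot l=1$, and $B\simeq D\cap E$ is a plane quintic.

In the other two cases $Y=V_{r,h}$ is Gorenstein, and $rH-A$ is $E$ or $2E$, of degree $e=2$ or $8$. With the positive integer $\alpha=\beta r-\ep$ we obtain
\[a=r^3h-e,\qquad \alpha a=e\ep.\]

\step{2}{The case $(Q,\sO(1))$.}
Here $a\le4$, so $r=1$ and $(\beta,\ep,a)=(2,1,2)$, $(4,2,2)$ or $(3,2,4)$.

\step{3}{The case $(\PN_2,\sO(1))$.}
Here $a\le16$, so $r\le2$. If $r=2$, then $8$ divides $a$, and $(\beta,\ep,a)=(1,1,8)$, $(2,2,8)$ or $(\frac32,2,16)$.

If $r=1$, then $A=H-2E$ is primitive and $H\cdot l$ is even, so $\ep\le1$. The candidates are
\[(\beta,\ep,a)=(\tfrac32,\hf,4),\quad(\tfrac52,\hf,2),\quad(3,1,4),\quad(5,1,2),\quad(2,1,8).\]
The first three have $\tau=-1,-11,-8$, contrary to \ref{tau}. In the fourth, $3A-D=4E-H$ is not effective.

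In the fifth, $A\sim D+2E$, and $X'\subset\PN_6$ by \ref{models}. Since $(A-E)\cdot l<0$, we have $h^0(A-E)=h^0(E)=1$. So $\Sigma=\psi(E)$ is a Veronese surface in $\PN_5$, and a hyperplane section of $X'$ is a double structure on it. By \ref{ribbon}, $N_{\Sigma/\PN_5}\otimes\omega_\Sigma$ has a nonzero section. But this bundle is $S^2T_{\PN_2}(-3)$, the bundle of traceless endomorphisms of $T_{\PN_2}$, and $T_{\PN_2}$ is simple.
\end{proof}

\section{Constructions}\label{constr}

\begin{abs}{\bf Setup.}
Suppose $X$ is smooth, $\rho(X)=2$, $A$ is big and nef, and some nonzero effective divisor has degree zero. Then $X$ occurs in the tables, and we may identify its case from $\phi$ or from $(a,b,g_B)$. Two remarks control the Picard number.

(i) If $\rho(X')=1$ and all curves contracted by a crepant resolution $X\to X'$ are numerically proportional, then $\rho(X)=2$, by the base point free theorem. This applies to $Bl_B(X')$ when $X'$ has an {\em $A_1$-curve}. By this we mean that its singular locus is a smooth irreducible curve $B$, along which it is locally the product of an $A_1$-point and a disc.

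(ii) A double cover $V'\to V$ of a smooth projective threefold with ample branch divisor has $b_2(V')=b_2(V)$. Indeed, the complement of the ramification divisor $R$ is smooth and affine. So $H^2(V',\mathbb Q)$ injects into $H^2(R,\mathbb Q)$, where the involution acts trivially.
\end{abs}

\begin{abs}\label{Csurf}{\bf Curves on del Pezzo surfaces.}
For a case of Table A.3 with $\beta=1$, take a general $S\in|(r-\ep)H|$ on $Y$, so that $-K_S=\ep H$. Let $f$ be a conic class on $S$ if $b>0$. Take $C\in|rH-bf|$ general.

We claim that $C$ is smooth and irreducible. This is clear if $b=0$ or $S$ is a quadric. In the other cases $\ep=1$, and either $r\ge2b$ and $K_S^2\ge2$, or $r\ge b$ and $K_S^2\ge4$. Correspondingly $-2K_S-f$ or $-K_S-f$ is nef. So $C$ is nef, hence free, and it is big or a conic class. This proves the claim.

On $X=Bl_C(Y)$ the strict transform $D$ of $S$ satisfies $A=D+\ep H$ and $A|_D=bf$. So $A$ is big and nef, and $D$ has degree zero.
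\end{abs}

\begin{abs}\label{Cdouble}{\bf Double covers.}
(a) Let $X'$ be the double cover of $V$ branched along two general divisors of the following degrees:
\[V_{2,p}\ (p\le5):\ (1,1);\qquad Q_3:\ (2,2),(1,3);\qquad \PN_3:\ (2,2),(3,3),(2,4),(1,5).\]
It has an $A_1$-curve over their intersection, and (i), (ii) apply.

(b) Let $Z=Bl_B(W)$, where $B$ is a general curve of the following degree/genus:
\[W=\PN_3:\ 1/0,\ 2/0,\ 3/0,\ 4/1\ \big|\ 4/0,\ 5/1,\ 5/2,\ 6/3;\qquad
W=Q_3:\ 1/0,\ 2/0\ \big|\ 3/0,\ 4/0,\ 5/1.\]
Put $M=-K_Z-\sO_W(1)$. Before the bars, $M$ is ample and spanned, as $B$ is cut out by quadrics in $\PN_3$ or by hyperplanes in $Q_3$. After the bars, $Z$ is also the blowup of a smooth curve in a smooth Fano threefold $Z'$ of Picard number one, and $M$ is the pullback of the hyperplane class of $Z'$ \cite[\S12.3, nos.~12, 17, 19, 21, 22, 26]{IP}.

Let $X\to Z$ be the double cover branched along a general quadratic form in the sections of $M$. Then $A$ is the pullback of $\sO_W(1)$, and $\psi$ contracts a divisor to $B$. Before the bars, $\rho(X)=2$ by (ii). After the bars, $X$ is the blowup of a connected curve in a double cover of $Z'$, and (ii) applies to that cover.

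(c) The covers of $Q_3=\{Q=0\}$ in (a) and (b) have equations $Q=0$, $z^2=f$ with $f\in\sI_B^2$. Replace the first equation by $Q=tz$ and blow up $B$. For small $t\ne0$ we obtain the same cases with $X'$ a quartic.
\end{abs}

\begin{abs}\label{Cquot}{\bf Determinants and quotients.}
The determinant of a general symmetric matrix of linear forms on a smooth fourfold has an $A_1$-curve, the locus of corank two. Take matrices of size $3$ and $4$ on $\PN_4$, and of size $3$ on a smooth quadric in $\PN_5$. By Lefschetz and (i) we obtain the cases $(a,b)=(24,8),(4,10),(6,8)$.

If an involution of a smooth Fano threefold $V$ has an irreducible curve $C$ as its fixed locus, the quotient has an $A_1$-curve, with $2a=(-K_V)^3$ and $b=-K_V\cdot C$. We use two examples. In both, the invariant part of $\Pic V$ has rank one by Lefschetz.

First cut $V\subset\PN_3\times\PN_3$ by a nondegenerate skew form and two general symmetric forms, and exchange the factors. Here $C$ is an elliptic quartic on the diagonal, and $(a,b,g_B)=(10,8,1)$.

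Next let the symplectic involution $\operatorname{diag}(1^4,(-1)^2)$ act on the Lagrangian Grassmannian $LG(3,6)\subset\PN_{13}$. The fixed locus is $Q_3\times\PN_1$ and lies in one eigenspace. So the other eigenspace misses $LG(3,6)$. Three general hyperplanes containing it cut out a smooth $V=V_{1,16}$, in which $C$ has degree $8$ and genus $2$. The resolution $Z$ of the quotient has $(a,b,g_B)=(8,8,2)$. Its exceptional divisor $D_Z$ is the branch divisor of $Bl_C(V)\to Z$, hence divisible by two. So $Z$ is the case with $Y=\PN_3$ and $D_Z=2A_Z-2H_Z$. It follows that the anticanonical class of $Bl_C(V)$ is the pullback of $H_Z$. Thus $Bl_C(V)$ is itself an example, namely the case $(\beta,\ep)=(4,1)$.
\end{abs}

\begin{abs}\label{Cbundle}{\bf Projective bundles and quadric bundles.}
No.~1 of Table A.1 is $\PN(\sO(2)\oplus\sO^2)$. For $\ep=1,2,3$, let $\sF$ be the cokernel of a general map $\sO(\ep-3)\to\sO(\ep)\oplus\sO^2$ on $\PN_2$. It is a spanned bundle. On $\PN(\sF)$ we have $A=2\zeta$ and $a=24\ep$, and $\zeta-\ep H$ is effective of degree zero.

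For the quadric bundles take $X\in|2\zeta+\lambda H|$ on $\PN(\bigoplus\sO_{\PN_1}(a_i))$:
\[\begin{array}{c|c|c|c|c}
(a_i)&\lambda&A&D&a\\\hline
(2,0,0,0)&0&2\zeta&\zeta-2H&32\\
(1,0,0,-1)&2&2\zeta&\zeta-H&16\\
(0,0,0,-1)&3&2\zeta&2\zeta-H&8\\
(1,0,0,0)&2&2\zeta-H&\zeta-H&8
\end{array}\]
Choose $X$ general, except in the third row. There take $t_0z^2=\sum_{i=0}^3t_0^it_1^{3-i}f_i(x_0,x_1,x_2)$ with general conics $f_i$, so that $f_0/t_0$ is a section of $2\zeta-H$. In each row $X$ is smooth and $D$ is effective of degree zero. The singular fibres are $12-a/4>0$ quadric cones. Their monodromy exchanges the rulings, so $\rho(X)=2$.

In the first three rows $\zeta$ is spanned off at most one curve, which is not contained in $X$. So $A$ is nef. In the last row $A=2D+H$, and $D$ is a del Pezzo surface of degree two with conic class $H|_D$. Hence $A|_D=-2K_D-H|_D$ is nef, and so is $A$.
\end{abs}

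\begin{abs}\label{Cconic}{\bf Conic bundles with $\beta=1$.}
Let $\ep=1$ and $0\le b\le3$, or $\ep=2$ and $0\le b\le5$. Let $\pi\colon D\to\PN_2$ be a double cover branched along a smooth curve $\Delta$ of degree $6-2\ep$. Let $f$ be a conic class on $D$ and $\sG=\pi_*\sO_D(bf)$. Then $c_1(\sG)=2b/\ep+\ep-3$. By adjunction, $D\subset\PN(\sG)$ has an equation $F\in H^0(S^2\sG(6-2\ep-2b/\ep))$. Take a general form $u$ of degree $6-2b/\ep$ on $\PN_2$ and put
\[X=\{F+us^2=0\}\subset\PN(\sO(\ep)\oplus\sG),\]
where $s$ is the coordinate of the first summand. Then $X$ is smooth, $D=\{s=0\}$, $A=\zeta=D+\ep H$ and $A|_D=bf$. So $A$ is nef, $a=2\ep^2+2b$, and $D$ has degree zero.

To get $\rho(X)=2$ we show that the double cover parametrising lines is connected over each component of the discriminant $\Delta\cup\{u=0\}$. If $\deg u>0$, it is ramified where the components meet. Otherwise $(\ep,b)=(1,3)$. Identify $\Delta$ with the ramification curve, and let $\sK$ be the kernel of $\sG|_\Delta\to\sO_\Delta(3f)$. Then $F$ trivialises $\sK^2(-2)$, and the cover is defined by $\sK(-1)=\sO_\Delta(3H-3f)$. This equals $\sO_\Delta(H-f)$, because $f$ and its conjugate add up to $2H$. It is nontrivial: a general $f$ maps to a smooth conic, so the four points of $f\cap\Delta$ are not collinear.
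\end{abs}

\begin{abs}\label{Cext}{\bf Extensions of degenerate K3 surfaces.}
Let $G$ be a projective space, the Grassmannian $G(2,5)$, or the spinor tenfold. Let $S=\{F_1=\dots=F_c=0\}\subset G$ be one of the complete intersection surfaces below; each has $\omega_S=\sO_S$. In the cone over $G$, with new coordinate $t$, define $X'$ by
\[F_i+t^kF_i'=0\qquad(1\le i\le c),\]
with general forms $F_i'$. Then $X'$ is Fano with $a=\deg S$, and smooth off $\operatorname{Sing}S$ by Bertini. It has $\rho(X')=1$ by Lefschetz; when $G$ is not a projective space, a linear equation eliminates $t$.

Our surfaces have embedding dimension three along $\operatorname{Sing}S$, so there is exactly one relation $\sum\lambda_i\,dF_i=0$ there. If $F$ is a local equation of $S$ in a smooth threefold, then $X'$ has a local equation $F+t^kw$, with $w=\sum\lambda_iF_i'$ on $\operatorname{Sing}S$. Thus $w$ restricts to a general member of a base point free system.

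\smallskip
(a) {\em Double scrolls, $k=1$.} Use coordinates $x_0,\dots,x_i,y_0,\dots,y_j$. For $(i,j)=(2,1)$ let
\[S=\{x_0x_2-x_1^2=x_0y_1^2-2x_1y_0y_1+x_2y_0^2=0\}.\]
For $(i,j)=(2,2),(2,3),(3,3)$ define $S$ by the quadrics of the rational normal curves in $x$ and in $y$, together with all
\[x_my_{n+2}-2x_{m+1}y_{n+1}+x_{m+2}y_n.\]
Substituting the parametrisations of the two curves shows that the support of $S$ is the smooth scroll $\Sigma$ of degree $i+j$. For $(2,2)$ there are three quadrics. For $(2,3)$, the quadrics other than $x_0x_2-x_1^2$ are the Pfaffians of the skew $5\times5$ matrix with
\[m_{12}=x_0,\quad m_{13}=2x_1,\quad m_{23}=x_2,\quad m_{n4}=y_{n-1},\quad m_{n5}=y_n\ (n\le3),\quad m_{45}=0.\]
So $S$ is a complete intersection in $G(2,5)$. For $(3,3)$, write the spinor tenfold as $\{uv_n=(-1)^{n+1}\operatorname{Pf}_n(m),\ mv=0\}$. Then $S$ is the linear section given by $u=x_3$, $v=(x_0,x_1,y_0,y_1,0)$, $m_{12}=m_{35}=m_{45}=0$ and
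\[(m_{13},m_{14},m_{15},m_{23},m_{24},m_{25},m_{34})=(y_3,-y_2,x_2,-2y_2,2y_1,-x_1,-x_2).\]

These complete intersections have degrees $a=6,8,10,12$, so they have multiplicity two along $\Sigma$. By \ref{ribbon} we may take $F=z^2$, and $B=\{w=0\}\subset\Sigma$ is a smooth member of $|{-}2K_\Sigma-\sO(1)|$. It is connected, as $B^2=24-3a/2>0$. So $X'$ has an $A_1$-curve of degree $a/2+4$ and genus $6-a/2$. The divisor of $t$ shows that $A-D$ is divisible by two. These are the four cases with $r=1$ and $(\beta,\ep)=(3,2)$ in Table A.3.

\smallskip
(b) {\em Tangent developables, $k=2$.} Let $S$ be the tangent developable of the rational normal curve $B$ of degree $4$ or $5$. In the first case it is the set of binary quartics with a triple root, cut out by the invariants of degrees $2$ and $3$. In the second it is the set of binary quintics with a quadruple root, cut out by the three quadratic coefficients of the fourth transvectant. As $\deg S=6$ or $8$, these complete intersections are reduced. By homogeneity, $S$ is smooth off $B$ and has an ordinary cusp along $B$. So $X'$ is locally
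\[z_1^2+z_2^3+wt^2=0.\]
The section $w|_B$ has simple zeros. It has at least one, since otherwise the $\lambda_i$ would be constant and some quadric would be singular along $B$.

The exceptional divisor of $X=Bl_B(X')$ is $\{z_1^2+wt^2=0\}$. It is smooth off $z_1=t=0$, where the term $z_2^3$ makes $X$ smooth. Its general fibre is a pair of lines, and the zeros of $w$ exchange them. So (i) applies and gives $(a,b,g_B)=(6,4,0)$ and $(8,5,0)$.
\end{abs}

\begin{abs}\label{Csix}{\bf A sextic del Pezzo fibration.}
In $\PN_5$ with coordinates $x_0,\dots,x_3,u,v$, let $B$ be the twisted cubic defined by $u$, $v$ and
\[e_0=x_0x_2-x_1^2,\qquad e_1=x_0x_3-x_1x_2,\qquad e_2=x_1x_3-x_2^2.\]
The cubic $K_0=x_3e_1-x_2e_2$ satisfies $x_0K_0=e_1^2+x_2^2e_0$ and $x_2K_0=e_2^2+x_3^2e_0$. With general quadrics $f_1,f_2$ through $B$, put
\[X'=\{e_0+uv=K_0+uf_1+vf_2=0\}.\]
By the two identities, $X'$ meets $\{u=v=0\}$ only in $B$ and has hypersurface double points along $B$. For the special choice $f_1=x_0u$, $f_2=x_0v$, the quadratic part of the equation is $e_1^2+u^2+v^2-t^4uv$ at $(1:t:t^2:t^3)$, and $uv-e_2^2$ at the remaining point of $B$. Its discriminant has only simple zeros, and the same holds for general $f_i$. So the exceptional divisor of $X=Bl_B(X')$ is smooth, and $X$ is smooth along it.

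Our cubics define a quasi-finite map on the smooth fourfold $U=\{e_0+uv=0\}\setminus\{u=v=0\}$, and $X'\setminus B$ is the preimage of a general hyperplane. Such a preimage is smooth and has the same $b_2$ as $U$ \cite[II.1.2]{GM}. Up to codimension two, $U$ is a line bundle over $Q_3$, so $b_2(U)=1$. Hence $\rho(X)=2$ and $(a,b,g_B)=(6,3,0)$.
\end{abs}

\begin{abs}\label{Crest}{\bf The remaining blowups.}
The closed $SL_2$-orbit in $V_{2,5}$ is a rational normal sextic $C$, and the closure of the two-dimensional orbit is a quadric section singular along $C$ \cite{MU}. On $Bl_C(V_{2,5})$ the class $A=2H-E$ is spanned, $a=14$, and $2H-2E$ is effective of degree zero.

On the blowup of a point of $V_{2,2}$ or $V_{2,3}$, the system $|H-E|$ has at most one base point, so $A=2(H-E)$ is big and nef. For no.~5 of Table A.4, take a ramification point of $V_{2,2}$; the tangent plane of the branch quartic gives $D\sim H-2E$. For no.~6, take $V_{2,2}=\{z^2=s^4+f_4(x_0,x_1,x_2)\}$ and the vertex of the cone $\{z=s^2\}$, which gives $D\sim2H-4E$. For no.~7, take an Eckardt point of the Fermat cubic, which gives $D\sim H-3E$.

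Finally, no.~8 of Table A.1 is case (A-1) of \cite[Theorem 1.1]{Fk}. This completes the proof of the Theorem.\qed
\end{abs}

\appendix
\section{Tables}

Tables A.1--A.4 correspond to A.2--A.5 of \cite{JPR} and keep their case numbers. Each $*$ is a case missing there. The last column refers to the construction. Throughout, $D=\beta A-\ep H$, and $b$ is the anticanonical degree of $B$; if $b=0$, then $B$ is a point.

A mark $(k)$ after $a$ means that $A$ is divisible by $k$. For $k=2$, $X'$ is described by \ref{known}(5), and for $k=3$ it is $\PN(1^2,2^2)$. In the unmarked cases $X'$ is described by \ref{models} if $\ep<2\beta$, and by \ref{dPstr}, \ref{cbstr}, \ref{curvestr} otherwise. This corrects two further entries of \cite{JPR}. In no.~2 of Table A.2, $X'$ is a del Pezzo threefold of degree six. In no.~25 of Table A.3, Mukai's hypothesis holds only for $\ep=1$.

\subsection{Del Pezzo fibrations}
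\[\begin{array}{c||c|c|c|c||c}
\text{No.}&a&p&(\beta,\ep)&b/g_B&\\\hline
1&54\ (3)&9&(\frac13,2)&3/0&\ref{Cbundle}\\
2&4&4&(2,2)&8/5&\ref{Cdouble}\\
3&2&3&(3,2)&9/10&\ref{Cdouble}\\
{*},4,5,6,7&2p&1,2,3,4,5&(1,2)&p/1&\ref{Cdouble}\\
8&12&6&(1,2)&6/1&\text{\cite{Fk}}\\
9&16\ (2)&8&(1,2)&8/1&\ref{Cdouble}\\
10,11&p&2,4&(1,1)&\frac p2/0&\ref{Cdouble}\\
{*}&6&6&(1,1)&3/0&\ref{Csix}\\
12&8\ (2)&8&(1,1)&4/0&\ref{Cbundle}\\
13&2&4&(2,1)&4/1&\ref{Cdouble}\\
14&32\ (2)&8&(\hf,2)&4/0&\ref{Cbundle}\\
15&16\ (2)&8&(\hf,1)&2/0&\ref{Cbundle}\\
{*}&8&8&(\hf,\hf)&1/0&\ref{Cbundle}
\end{array}\]

\subsection{Conic bundles}
Nos.~7 and 10 have the same invariants. In no.~7, $X'$ is a quartic; in no.~10 it is a double quadric.
\[\begin{array}{c||c|c|c|c||c}
\text{No.}&a&d&(\beta,\ep)&b/g_B&\\\hline
1&72\ (2)&0&(\hf,3)&b=0&\ref{Cbundle}\\
2&48\ (2)&0&(\hf,2)&2/0&\ref{Cbundle}\\
3&24\ (2)&0&(\hf,1)&2/0&\ref{Cbundle}\\
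4&24\ (2)&0&(1,2)&8/0&\ref{Cquot}\\
12,5,6,{*},{*},{*}&8+2b&8-b&(1,2)&b/0,\ b=0,\dots,5&\ref{Cconic}\\
9,\ 7\text{ and }10,\ 8,\ {*}&2+2b&10-2b&(1,1)&b/0,\ b=0,\dots,3&\ref{Cconic},\ \ref{Cdouble}\\
11&2&8&(2,1)&3/0&\ref{Cdouble}\\
{*}&6&6&(2,2)&8/3&\ref{Cquot}
\end{array}\]

\subsection{Blowdown to a curve}
In no.~25, $0<\ep<r$ and $\alpha=r-\ep$.
{\small
\[\begin{array}{c||c|c|c|c|c||c}
\text{No.}&a&Y&d_C/g_C&(\beta,\ep)&b/g_B&\\\hline
1&2&V_{1,8}&2/0&(3,1)&5/2&\ref{Cdouble}\\
2&2&V_{1,10}&4/1&(3,1)&4/0&\ref{Cdouble}\\
7&2&V_{2,4}&10/6&(3,1)&5/1&\ref{Cdouble}\\
13&2&Q_3&12/11&(3,1)&6/3&\ref{Cdouble}\\
{*}&2&V_{1,16}&8/2&(4,1)&8/5&\ref{Cquot}\\\hline
3&4&V_{1,10}&2/0&(2,1)&3/0&\ref{Cdouble}\\
4&6&V_{1,16}&4/0&(2,1)&4/0&\ref{Cext}\\
{*}&8&V_{1,22}&6/0&(2,1)&5/0&\ref{Cext}\\
8&4&V_{2,4}&8/3&(2,1)&4/0&\ref{Cdouble}\\
14&4&Q_3&10/6&(2,1)&5/1&\ref{Cdouble}\\\hline
12&14&V_{2,5}&6/0&(2,2)&8/0&\ref{Crest}\\
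{*}&10&Q_3&8/3&(2,2)&8/1&\ref{Cquot}\\
{*}&8&\PN_3&8/5&(2,2)&8/2&\ref{Cquot}\\
19&4&\PN_3&10/11&(3,2)&10/6&\ref{Cquot}\\
{*}&6&V_{1,10}&1/0&(3,2)&7/3&\ref{Cext}\\
{*}&8&V_{1,14}&2/0&(3,2)&8/2&\ref{Cext}\\
{*}&10&V_{1,18}&3/0&(3,2)&9/1&\ref{Cext}\\
{*}&12&V_{1,22}&4/0&(3,2)&10/0&\ref{Cext}\\\hline
5,6,9,10&2h+2&V_{2,h},\ h\ge2&(2h-2)/(h-2)&(1,1)&1/0&\ref{Csurf}\\
11&14&V_{2,5}&6/0&(1,1)&2/0&\ref{Csurf}\\
15,16&6+2b&Q_3&(12-2b)/(13-5b)&(1,1)&1/0,\ 2/0&\ref{Csurf}\\
20,21&4+2b&\PN_3&(12-2b)/(19-7b)&(1,1)&1/0,\ 2/0&\ref{Csurf}\\
17,18&24+2b&Q_3&(6-b)/(4-2b)&(1,2)&1/0,\ 2/0&\ref{Csurf}\\
22,23,24&16+2b&\PN_3&(8-b)/(9-3b)&(1,2)&1/0,\ 2/0,\ 3/0&\ref{Csurf}\\
25&\ep^2rh&V_{r,h}&r\alpha h/(1+\hf r\alpha^2h)&(1,\ep)&b=0&\ref{Csurf}
\end{array}\]}

\subsection{Blowdown to a point}
In no.~4, $Y$ is not Gorenstein and $H=-2K_Y$.
\[\begin{array}{c||c|c|c|c|c||c}
\text{No.}&a&Y&(E,-E|_E)&(\beta,\ep)&b/g_B&\\\hline
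1&2&V_{1,4}&(Q,\sO(1))&(2,1)&2/0&\ref{Cdouble}\\
2&2&V_{1,4}&(Q,\sO(1))&(4,2)&8/9&\ref{Cdouble}\\
3&4&V_{1,6}&(Q,\sO(1))&(3,2)&6/4&\ref{Cdouble}\\
4&2&h=20&(\PN_2,\sO(2))&(5,2)&5/6&\ref{Cdouble}\\
5&8\ (2)&V_{2,2}&(\PN_2,\sO(1))&(1,1)&2/0&\ref{Crest}\\
6&8\ (2)&V_{2,2}&(\PN_2,\sO(1))&(2,2)&8/3&\ref{Crest}\\
7&16\ (2)&V_{2,3}&(\PN_2,\sO(1))&(\frac32,2)&6/1&\ref{Crest}
\end{array}\]

\end{document}
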